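\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\yon}{\mathbf y}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Total}{Total}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}

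\begin{document}

\title{Tangent structure does not extend to the free cocompletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and Lin proposed to show that the free cocompletion of a tangent restriction category is again a tangent restriction category. We prove that this fails in smooth, holomorphic and algebraic geometry, with or without joins, whatever tangent bundle functor is chosen. More generally, no regular category and no locally cartesian closed category has a tangent structure with a nontrivial line. In particular, the tangent structure of manifolds does not extend to diffeological spaces, to smooth sets, or to any well-adapted topos of synthetic differential geometry. The obstruction is an arrangement of six planes in five-space. It also shows that a nontrivial line in a finitely complete tangent category must have nilpotents. We then construct a different cocompletion of a tangent join restriction category, which does have a tangent structure, and prove its universal property.
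\end{abstract}

\maketitle

\section{Introduction}

Garner and Lin \cite{GL} constructed the free cocompletion $\PSh_r(\mathbf X)$ of a restriction category $\mathbf X$. Their introduction names two further aims. One is to treat join restriction categories, the setting in which charts are glued into manifolds. Lin \cite{Lin} did this, constructing the free cocompletion $\PSh_{jr}(\mathbf X)$ as a category of partial maps between sheaves. The other aim is
\begin{quote}
``to extend this to categories with a restriction tangent structure, and showing that its free cocompletion also has a restriction tangent structure.''
\end{quote}
Tangent structure is meant in the sense of Rosick\'y \cite{Ro} and Cockett--Cruttwell \cite{CC}.

The question matters outside restriction category theory. If $\mathbf X$ consists of the smooth partial maps between Euclidean spaces, the total maps of $\PSh_{jr}(\mathbf X)$ form the topos of smooth sets. So one is asking whether the calculus of tangent bundles extends to all generalised smooth spaces.

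\subsection*{Previous results}
Tangent structure extends to the manifold completion \cite[\S6]{CC} and to the completion under filtered colimits (Vooys \cite{Vo}). Garner \cite{Ga} embedded every small tangent category in a complete, cocomplete, cartesian closed tangent category of enriched presheaves. That theorem does not treat partial maps or joins.

For the usual categories of generalised spaces, particular candidates for the tangent bundle are known to fail. Blohmann \cite{Bl} showed that the left Kan extension is not a tangent structure on diffeological spaces, and introduced the subcategory of elastic spaces, on which it is. Christensen and Wu \cite{CW} showed that addition in Hector's tangent bundle need not be smooth, and repaired that defect. In a topos of synthetic differential geometry, one restricts $(-)^D$ to the microlinear objects \cite[\S5]{CC}.

Vooys remarks in \cite{Vo} that one cannot expect presheaf toposes to be tangent categories. However, I know of no earlier theorem that excludes \emph{every} extension of the tangent bundle to one of these categories. Schwarz \cite{Sc} has restrictions of a different kind, based on dimension, which show for example that $\mathbf{FinSet}^{\mathrm{op}}$ has only the trivial cartesian tangent structure.

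\subsection*{New results}
A \emph{line} in a tangent category is a commutative rig (semiring) object $R$ such that $T(R^n)\cong R^n\times R^n$, with the usual projection, addition and derivatives of polynomial maps (Definition~\ref{def:line}). It is \emph{trivial} if $0=1$ in $R$. The real line, the complex line and the affine line over a nonzero ring are nontrivial lines.

\begin{main}\label{A}
Let $\E$ be a finitely complete tangent category with a line $R$. Then $R$ is trivial in each of the following cases:
\begin{enumerate}
\item[(a)] $\E$ is regular;
\item[(b)] $\E$ is locally cartesian closed;
\item[(c)] $R$ is reduced, meaning that no rig $\E(S,R)$ has a nonzero nilpotent.
\end{enumerate}
\end{main}

We do not assume that $T$ preserves products, monomorphisms or colimits. In fact the proof uses only a small part of the tangent axioms. Since toposes are regular, the theorem answers the question of Garner and Lin negatively. Throughout, a \emph{tangent functor} is one that preserves tangent structure up to isomorphism.

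\begin{maincor}\label{B}
Let $\mathbf X$ be a small tangent restriction category with finite restriction products, whose category of total maps has a nontrivial line. Then $\PSh_r(\mathbf X)$ has no tangent restriction structure for which the Yoneda embedding is a tangent functor. If $\mathbf X$ has joins, the same holds for $\PSh_{jr}(\mathbf X)$.
\end{maincor}

Section~\ref{sec:cons} gives the consequences for diffeological spaces, synthetic differential geometry, reduced spaces and smooth stacks. There is also an obstruction that needs no ring of scalars. Recall that a tangent category is \emph{cartesian} if it has finite products and $T$ preserves them.

\begin{main}\label{C}
In a cartesian tangent category that is coherent or locally cartesian closed, every map between differential objects has zero third derivative.
\end{main}

Finally, we prove a corrected form of the Garner--Lin proposal. The precise statement is Theorem~\ref{thm:free}.

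\begin{main}\label{Dthm}
Every small split tangent join restriction category embeds fully, preserving tangent structure and joins, in a cocomplete tangent join restriction category. The embedding is the free completion under colimits and infinitesimal thickenings. Its category of total maps is locally presentable and cartesian closed, and has $T\cong(-)^D$.
\end{main}

Theorem~\ref{Dthm} builds on the enrichment of \cite{Ga}. What is new there is the compatibility with partial maps and joins, including the universal property.

\section{Weak tangent structures and lines}

In Sections 2--4, $\E$ is a category with finite limits. Fix an object $Z$, and call the maps $Z\to X$ the \emph{points} of $X$. For Theorem~\ref{A} we shall take $Z=1$.

\begin{defn}
A \emph{weak tangent structure} consists of an endofunctor $T$, a natural transformation $p\colon T\to 1$, and two partial operations on points, as follows.
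\begin{enumerate}
\item[(W1)] Points $v,w$ of $TX$ with $pv=pw$ have a sum $v+w$ with the same base point, and $+$ is associative.
\item[(W2)] Points $\xi,\eta$ of $T^2X$ with $Tp(\xi)=Tp(\eta)$ determine a point $\xi\oplus\eta$ of $T^2X$.
\item[(W3)] For every map $f$, the map $Tf$ preserves $+$ and the map $T^2f$ preserves $\oplus$.
\end{enumerate}
\end{defn}

A tangent category has a natural associative addition $+\colon TX\times_XTX\to TX$, and $T$ preserves this pullback. It therefore has a weak tangent structure for every $Z$, with $\oplus=T(+)$.

\begin{defn}\label{def:line}
A commutative monoid object $A$ is \emph{standard} if it is equipped with isomorphisms $T(A^n)\cong A^n\times A^n$ such that:
\begin{enumerate}
\item[(S1)] $p(s,v)=s$, and $TM=M\times M$ for every matrix $M\colon A^n\to A^m$ with entries in $\N$;
\item[(S2)] $(s,v)+(s,v')=(s,v+v')$;
\item[(S3)] $(s,v;\dot s,\dot v)\oplus(s,v';\dot s,\dot v')=(s,v+v';\dot s,\dot v+\dot v')$.
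\end{enumerate}
In (S3) we use $T^2(A^n)\cong T(A^{2n})\cong A^{2n}\times A^{2n}$.

A \emph{line} is a commutative rig object $R$ whose additive monoid is standard, such that
\[
Tf(s,v)=(f(s),f'(s)v)
\]
as maps $R^{2n}\to R^{2m}$, for every polynomial map $f\colon R^n\to R^m$ with coefficients in $\N$.
\end{defn}

On $T^2(A^n)$ we then have
\begin{gather*}
p(s,v;\dot s,\dot v)=(s,v),\qquad Tp(s,v;\dot s,\dot v)=(s,\dot s),\\
(s,v;\dot s,\dot v)+(s,v;\dot s',\dot v')=(s,v;\dot s+\dot s',\dot v+\dot v').
\end{gather*}

In a tangent category we require (S2) for every $Z$. Then (S3) is automatic: the pullback $TA^n\times_{A^n}TA^n$ is $A^{3n}$, its projections and addition are matrices, and (S1) computes their images under $T$. Hence a tangent functor that preserves finite products takes lines to lines. Also, every differential object of a cartesian tangent category \cite[\S4]{CC} is standard.

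\section{Six planes}

Let $A$ be standard. Give $A^5$ coordinates $(x,y,z,a,b)$, and let $e_x,e_y,e_z,e_a,e_b$ be the basis of $\N^5$. A pair $(m,n)$ of vectors in $\N^5$ defines a \emph{plane}
\[
A^2\to A^5,\qquad (r,r')\mapsto rm+r'n .
\]
We use the following six planes. The last column gives equations that hold on both planes in its row.
\begin{equation}\label{planes}
\begin{array}{ll|l}
(e_z,\;e_a) & (e_x,\;e_b) & y=0\\
(e_y,\;e_z) & (e_y+e_z,\;e_b) & a=x=0\\
(e_x,\;e_y) & (e_x+e_y,\;e_a) & b=z=0
\end{array}
\end{equation}
Each of the six planes also satisfies all four of the following alternatives:
\begin{equation}\label{alt}
a=0\text{ or }x=y;\qquad b=0\text{ or }z=y;\qquad a=0\text{ or }b=0;\qquad x=0\text{ or }z=0.
\end{equation}

The planes are chosen to express the two bracketings of $e_x+e_y+e_z$. The vector $e_a$ can be moved in the directions $e_x+e_y$ and $e_z$. The vector $e_b$ can be moved in the directions $e_x$ and $e_y+e_z$. The next lemma shows that $e_a+e_b$ can therefore be moved, to first order, in the direction $e_x+e_y+e_z$.

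\begin{lem}\label{lem:six}
Let $j\colon X\to A^5$ be a monomorphism through which the six planes factor. For any points $t,\alpha,\beta$ of $A$ there is a point $\xi$ of $T^2X$ with
\[
T^2j(\xi)=\bigl(0,\ \alpha e_a+\beta e_b;\ t(e_x+e_y+e_z),\ 0\bigr).
\]
\end{lem}

\begin{proof}
Suppose $m\in\N^5$ is an $\N$-linear combination of the two vectors of one of the planes. Then the map $A\to A^5$, $r\mapsto rm$, factors as $j\ell_m$. Since $j$ is monic, $\ell_m$ depends only on $m$. For a point $r$ of $A$, put
\[
[m]_r=T\ell_m(0,r).
\]
These points of $TX$ all have the same base point, again because $j$ is monic.

Let $(m,n)$ be one of the six planes, and factor it as $jP$. The restrictions of $P$ to the two axes and the diagonal of $A^2$ are $\ell_m$, $\ell_n$ and $\ell_{m+n}$. By (S1),
\[
[m]_r=TP(0,(r,0)),\qquad [n]_r=TP(0,(0,r)),\qquad [m+n]_r=TP(0,(r,r)).
\]
So $[m+n]_r=[m]_r+[n]_r$, by (S2) and (W3). Apply this to the planes $(e_x,e_y)$ and $(e_y,e_z)$. Associativity then gives
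\begin{equation}\label{assoc}
[e_x+e_y]_t+[e_z]_t=[e_x]_t+[e_y+e_z]_t \quad\text{in }TX.
\end{equation}

For each plane $(m,n)$ and each point $r$ of $A$, define a point of $T^2X$ by
\[
\langle m,n\rangle_r=T^2P\bigl(0,(0,r);(t,0),0\bigr).
\]
Naturality of $p$ and (S1) give
\[
p_{TX}\langle m,n\rangle_r=[n]_r,\qquad
Tp_X\langle m,n\rangle_r=[m]_t,\qquad
T^2j\langle m,n\rangle_r=(0,rn;tm,0).
\]
By the first formula, the following sums of tangent vectors to $TX$ are defined:
\[
\xi_a=\langle e_x+e_y,e_a\rangle_\alpha+\langle e_z,e_a\rangle_\alpha,\qquad
\xi_b=\langle e_x,e_b\rangle_\beta+\langle e_y+e_z,e_b\rangle_\beta .
\]
By (W3) for the map $p_X$, the points $Tp_X(\xi_a)$ and $Tp_X(\xi_b)$ are the two sides of \eqref{assoc}. Hence $\xi=\xi_a\oplus\xi_b$ is defined.

Put $e=e_x+e_y+e_z$. By (W3) for the map $Tj$,
\[
T^2j(\xi_a)=(0,\alpha e_a;te,0),\qquad T^2j(\xi_b)=(0,\beta e_b;te,0).
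\]
Since $T^2j$ preserves $\oplus$, the result follows from (S3).
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}

We shall choose $X$ so that the function $y\,da\,db$ vanishes on $TX$. Its derivative along the point $\xi$ of Lemma~\ref{lem:six} is $t\alpha\beta$, which must then vanish too.

The next lemma supplies $X$. In the locally cartesian closed case it uses the familiar Russell--Prawitz encoding of $\exists$ and $\vee$ by $\forall$ and $\Rightarrow$, so no colimits are needed.

\begin{lem}\label{lem:image}
Let $f_i\colon Y_i\to W$, for $1\le i\le n$, be maps in $\E$, and let $B$ be an object. Suppose that $\E$ is regular and $n=1$, or that $\E$ is coherent, or that $\E$ is locally cartesian closed. Then there is a subobject $X$ of $W$, through which every $f_i$ factors, with the following property. For every map $S\to X$, two maps $S\to B$ that agree on each $S\times_WY_i$ are equal.
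\end{lem}

\begin{proof}
In the first two cases, let $X$ be the union of the images of the $f_i$. The family $Y_i\to X$ is jointly epimorphic and remains so after any pullback.

Now let $\E$ be locally cartesian closed. For $h\colon P\to P'$ and a subobject $U$ of $P$, the dependent product $\Pi_hU$ is a subobject $\forall_hU$ of $P'$. A map $S\to P'$ factors through $\forall_hU$ exactly when $S\times_{P'}P\to P$ factors through $U$. Let $\Delta\subseteq B\times B$ be the diagonal, and put
\[
N=\bigcap_i\forall_{f_i\times 1}(Y_i\times\Delta)\ \subseteq\ W\times B\times B .
\]
A map $(w,r,r')\colon S\to W\times B\times B$ factors through $N$ exactly when $r$ and $r'$ agree on each $S\times_WY_i$.

Let $h\colon N\to W$ be the projection, and put $X=\forall_h\bigl(N\cap(W\times\Delta)\bigr)$. Then $w\colon S\to W$ factors through $X$ exactly when, for every $S'\to S$, any two maps $S'\to B$ that agree on each $S'\times_WY_i$ are equal. This gives the required property. The condition holds for $w=f_i$, because $S'\times_WY_i\to S'$ then has a section.
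\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We prove the theorem for any weak tangent structure with $Z=1$. Write $(x,y,z,a,b,dx,dy,dz,da,db)$ for the coordinates on $T(R^5)$, and let
\[
q=y\,da\,db\colon T(R^5)\to R .
\]
The product here is the commutative product of $R$.

\smallskip
\emph{Reduction.} It suffices to find a subobject $j\colon X\to R^5$ that contains the six planes and satisfies $q\circ Tj=0$. For then $q\circ Tj=o\circ Tj$, where $o$ is the zero polynomial, and so $Tq\circ T^2j=To\circ T^2j$. Evaluate this at the point $\xi$ of Lemma~\ref{lem:six}, with $t=\alpha=\beta=1$. The left side is $(0,1)$ and the right side is $(0,0)$. Hence $1=0$ in $R$.

Let $Q\subseteq R^5$ be defined by $ax=ay$ and $bz=by$. It contains the six planes by \eqref{alt}. If $X\subseteq Q$, applying $T$ to these two equations gives the following identities in the rig $\E(TX,R)$:
\begin{equation}\label{diff}
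x\,da+a\,dx=y\,da+a\,dy,\qquad z\,db+b\,dz=y\,db+b\,dy .
\end{equation}

\smallskip
\emph{Cases (a) and (b).} Let $Y\subseteq Q\times R^3$, with new coordinates $(\lambda,\mu,\nu)$, be defined by
\[
\lambda+\mu+\nu=1,\qquad \lambda y=0,\qquad \mu a=\mu x=0,\qquad \nu b=\nu z=0 .
\]
The planes in the three rows of \eqref{planes} lift to $Y$: take $(\lambda,\mu,\nu)$ to be $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ respectively. Apply Lemma~\ref{lem:image} to $Y\to Q$, with $B=R$. The resulting $X\subseteq Q$ contains the six planes.

By the property in that lemma, applied to $p\colon TX\to X$, it suffices to show that $q=0$ on $TX\times_QY$. There $\lambda q=0$, since $\lambda y=0$. Multiplying the first identity of \eqref{diff} by $\mu$ gives $\mu y\,da=0$, so $\mu q=0$. Multiplying the second by $\nu$ gives $\nu y\,db=0$, so $\nu q=0$. Thus $q=(\lambda+\mu+\nu)q=0$.

\smallskip
\emph{Case (c).} Let $X\subseteq Q$ be defined by $ab=0$ and $xz=0$. It contains the six planes by \eqref{alt}. We compute in the reduced rig $\E(TX,R)$.

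Differentiating $ab=0$ gives $a\,db+b\,da=0$. Multiplying by $a$ gives $a^2\,db=0$, so $(a\,db)^2=0$. Hence $a\,db=0$, and then $b\,da=0$. Now multiply the two identities of \eqref{diff} by $db$ and $da$ respectively. We obtain
\[
x\,da\,db=q=z\,da\,db .
\]
Therefore $q^2=xz\,(da\,db)^2=0$, and $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The differential objects form a cartesian differential category, in which the derivative $Df$ is the second component of $Tf$; see \cite[\S4]{CC} and \cite[\S3]{CC2}. Let $f\colon A\to B$ be a map of differential objects, and write $\tau_u(a,b,c)$ for its third derivative at $u$. The map $\tau\colon A\times A^3\to B$ is linear in each of its last three variables \cite[\S3]{GLe}. In particular, it vanishes when one of $a,b,c$ is zero, and its derivative in the direction $(0,\dot a,\dot b,\dot c)$ is
\begin{equation}\label{leib}
\tau_u(\dot a,b,c)+\tau_u(a,\dot b,c)+\tau_u(a,b,\dot c).
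\end{equation}

Apply Lemma~\ref{lem:image} to the six planes $A^2\to A^5$ and the object $B$. This gives a subobject $j\colon X\to A^5$. On $A\times A\times X$, with first two coordinates $u$ and $w$, we have
\[
\tau_u(a,w,x)=\tau_u(a,w,y),\qquad \tau_u(w,b,z)=\tau_u(w,b,y),
\]
because these equations hold over each plane by \eqref{alt}.

Apply $T$, which preserves products, and restrict to zero tangent vectors in the variables $u$ and $w$. Then substitute $w=db$ in the first equation and $w=da$ in the second. By \eqref{leib}, we obtain on $A\times TX$ the identities
\begin{align*}
\tau_u(da,db,x)+\tau_u(a,db,dx)&=\tau_u(da,db,y)+\tau_u(a,db,dy),\\
\tau_u(da,db,z)+\tau_u(da,b,dz)&=\tau_u(da,db,y)+\tau_u(da,b,dy).
\end{align*}
So $q=\tau_u(da,db,y)$ vanishes where $a=x=0$ and where $b=z=0$. It also vanishes where $y=0$. By \eqref{planes} it vanishes over each of the six planes, and hence on all of $A\times TX$.

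Take $Z=A^4$, with projections $u,t,\alpha,\beta$, and let $\xi$ be as in Lemma~\ref{lem:six}. By \eqref{leib}, the derivative of $q$ at the point $((u,0),\xi)$ of $T(A\times TX)$ is $\tau_u(\alpha,\beta,t)$. Since $q=0$, it follows that $\tau=0$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{B}]
Let $\C$ be the category of total maps of the splitting of restriction idempotents in $\mathbf X$. By \cite[\S4]{GL} and \cite[\S5]{Lin},
\[
\Total(\PSh_r(\mathbf X))\simeq\PSh(\C),\qquad
\Total(\PSh_{jr}(\mathbf X))\simeq\Sh(\C),
\]
where the sheaves are for a subcanonical topology. On total maps, each embedding is $\Total(\mathbf X)\to\C$ followed by the ordinary Yoneda embedding. This composite is faithful. It preserves finite products, because restriction products in $\mathbf X$ become products in $\C$ \cite{CL3}.

The total maps of a tangent restriction category form a tangent category \cite[\S6]{CC}. An extension of the tangent structure would therefore make a topos into a tangent category with a nontrivial line. This contradicts Theorem~\ref{A}.
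\end{proof}

\begin{cor}\label{cor:list}
None of the following categories has a tangent structure that agrees with the usual one on the affine spaces $R^n$:
\begin{enumerate}
\item smooth sets, diffeological spaces, and Chen spaces;
\item any well-adapted topos of synthetic differential geometry;
\item the big Zariski, \'etale and fppf toposes of a nonzero commutative ring;
\item Fr\"olicher spaces, Sikorski differential spaces, reduced complex spaces, and reduced schemes over a field.
\end{enumerate}
\end{cor}

\begin{proof}
Toposes are locally cartesian closed, and so are the quasitoposes of diffeological spaces and Chen spaces \cite{BH}. The categories in (4) have finite limits, and their rings of functions are reduced.
\end{proof}

\begin{cor}
Let $R$ be a nontrivial line in a finitely complete tangent category. Then the subobject $D=\{d\in R: d^2=0\}$ is strictly larger than $\{0\}$.
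\end{cor}

\begin{proof}
By Theorem~\ref{A}(c), some $\E(S,R)$ has a nonzero nilpotent. A suitable power of it is nonzero and has square zero.
\end{proof}

Thus finite limits and tangent structure together force nilpotent infinitesimals. This is akin to the fact in complex geometry that the reduction of a linear space need not be linear \cite{Fi}.

\begin{rk}[Addition and symmetry]
Suppose that $T$ has a natural addition as in (W1), and that there is a natural \emph{flip} $c\colon T^2\to T^2$ with $p_T\circ c=Tp$. Then $\xi\oplus\eta=c(c\xi+c\eta)$ defines a weak tangent structure. If $+$ and $c$ are the usual operations on the $R^n$, then (S3) holds.

Our proof therefore shows that on the categories of Corollary~\ref{cor:list}, \emph{no extension of the tangent bundle has both a natural associative addition and a natural flip} extending the usual ones. The addition need only be defined on global points, and need not be smooth.

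Each operation is available separately. The cocontinuous extension of $T$ to smooth sets has a flip, since its square is the cocontinuous extension of $T^2$. The internal tangent bundle of diffeological spaces \cite{CW} has an addition, and so it cannot have such a flip.
\end{rk}

\begin{rk}[Smooth stacks]
The obstruction persists in an $\infty$-topos with a $0$-truncated line, such as that of smooth $\infty$-stacks. Suppose that $T$ has a natural fibrewise addition, associative up to homotopy, and that $T$ preserves the pullbacks $TX\times_XTX$. Let $X$ be the image of $Y\to Q$. It is $0$-truncated. The map $TX\times_QY\to TX$ is an effective epimorphism and $R$ is $0$-truncated, so $q\circ Tj\simeq0$ as before.

The only change in Lemma~\ref{lem:six} is that forming a sum requires a path between base points. Choose any such paths in defining $\xi_a$, $\xi_b$ and $\xi$. The proof computes these sums only after applying $Tp_X$ or $T^2j$. The paths then lie in $X$ or $T(R^5)$, where they are unique. So again $R$ is trivial.
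\end{rk}

\section{The free tangent cocompletion}

\subsection{Background}
Split restriction categories are equivalent to $\M$-categories, that is, categories $\C$ with a stable system of monics $\M$, via the partial map category $\Par(\C)$ \cite{CL}. An \emph{$\M$-functor} preserves $\M$-maps and their pullbacks. A natural transformation is \emph{$\M$-cartesian} if its naturality squares at $\M$-maps are pullbacks.

An $\M$-category is \emph{cocomplete} if $\C$ is cocomplete and $\C\to\Par(\C)$ preserves colimits. It is \emph{geometric} if $\Par(\C)$ is a join restriction category. An $\M$-functor $F$ is \emph{geometric} if $\Par(F)$ preserves joins. We use four known results.

\begin{enumerate}
\item[(L)] \cite[\S\S2--3]{Lin}. In a geometric $\M$-category, each $\Sub_\M(X)$ has joins, and pullback preserves them. Call a family with join $X$ a \emph{cover} of $X$. Then $X$ is the colimit of the members of any cover and their pairwise intersections. Covers generate a subcanonical topology, for which $\Sub_\M$ is a sheaf. An $\M$-functor between geometric $\M$-categories is geometric exactly when it preserves the colimits of covers.

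\item[(GL)] \cite[\S3]{GL}. For a small $\M$-category $\D$, the category $\PSh(\D)$ is a cocomplete $\M$-category. Its $\M$-maps are classified by $\top\colon1\to\Sigma=\Sub_\M$, and it has partial map classifiers. For a cocomplete $\M$-category $\E$, restriction to $\D$ is an equivalence from cocontinuous $\M$-functors $\PSh(\D)\to\E$ to $\M$-functors $\D\to\E$. The morphisms on both sides are the $\M$-cartesian transformations.

\item[(G)] \cite{Le,Ga}. Let $\W$ be the category of finite tensor products of the rigs $\N[x_1,\dots,x_n]/(x_ix_j)_{i\le j}$. Its coproduct is $\otimes$, and $\N$ is a zero object. Tangent structures correspond to monoidal actions $A\mapsto T_A$ of $\W$ that preserve the \emph{tangent limits}. These are certain wide pullbacks and equalisers, and they are stable under each $A\otimes-$.

The functors $\W\to\Set$ that preserve tangent limits form a locally presentable exponential ideal $\V\subseteq[\W,\Set]$, which contains each $D_A=\W(A,-)$. Tangent categories are equivalent to $\V$-categories with powers by the $D_A$. The hom-objects are $A\mapsto\C(X,T_AY)$, and the power of $X$ by $D_A$ is $T_AX$. Tangent functors are the $\V$-functors that preserve these powers.

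\item[(K)] \cite[Theorem 5.56 and \S\S6.2--6.3]{Ke}. Take a small $\V$-category with a set of colimit cocones. The $\V$-presheaves that send these cocones to limits form a reflective subcategory of all $\V$-presheaves. For a cocomplete $\V$-category $\E$, restriction along the Yoneda embedding is an equivalence from cocontinuous $\V$-functors on this subcategory with values in $\E$ to $\V$-functors into $\E$ that preserve the given colimits.
\end{enumerate}

In this section $A$ and $B$ denote objects of $\W$, and $p_A\colon T_A\to1$ is induced by $A\to\N$. By a \emph{lax tangent functor} we mean a $\V$-functor. It has comparison maps $FT_A\to T_AF$, which need not be invertible.

\subsection{Statement}
A \emph{tangent $\M$-category} is an $\M$-category with a tangent structure such that $Tm$ is the pullback of $m$ along $p$, for every $m\in\M$. Each $T_A$ is a composite of fibre powers of $T$, so
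\begin{equation}\label{etale}
T_Am=p_A^*m\qquad(m\in\M).
\end{equation}
It follows that the $T_A$ are $\M$-functors and that all the structure maps are $\M$-cartesian. This is the $\M$-category form of a split tangent restriction category; compare \cite[\S6]{CC} and \cite{CrL}.

\begin{defn}
A tangent $\M$-category $\E$ is \emph{tangent-cocomplete} if it is a cocomplete $\M$-category and each $T_A$ has a left adjoint $L_A$ in the $2$-category of $\M$-categories. Thus $L_A$ is an $\M$-functor, and the unit and counit are $\M$-cartesian.
\end{defn}

We regard $L_AX$ as an infinitesimal thickening of $X$. Let $h\colon L_AY\to X$ have transpose $h^\flat\colon Y\to T_AX$. Since $h$ is $L_Ah^\flat$ followed by the counit, \eqref{etale} gives
\begin{equation}\label{star}
h^*m=L_A\bigl((p_Ah^\flat)^*m\bigr)\qquad(m\in\Sub_\M(X)).
\end{equation}

Such an $\E$ is cocomplete as a $\V$-category. Indeed, the formula for the hom-objects shows that ordinary colimits are $\V$-colimits, and that $L_AX$ is the copower of $X$ by $D_A$. Every object of $\V$ is a colimit of objects $D_A$, so all copowers exist. For the same reason, a $\V$-functor between such categories is cocontinuous exactly when it preserves ordinary colimits and the copowers $L_A$.

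\begin{thm}\label{thm:free}
Let $\C$ be a small geometric tangent $\M$-category. There are a geometric tangent-cocomplete $\hC$ and a fully faithful geometric tangent $\M$-functor $\yon\colon\C\to\hC$ with the following property. For every geometric tangent-cocomplete $\E$, composition with $\yon$ is an equivalence between
\begin{enumerate}
\item lax tangent $\M$-functors $\hC\to\E$ that preserve colimits and the $L_A$, and
\item geometric lax tangent $\M$-functors $\C\to\E$.
\end{enumerate}
The morphisms on both sides are the $\M$-cartesian $\V$-natural transformations. The category $\hC$ is locally presentable and cartesian closed, and its tangent structure is representable.
\end{thm}

\begin{proof}
\emph{Step 1: a thickened site.} The following construction is analogous to Dubuc's Cahiers site \cite{Du}. Evaluating the hom-objects of $\C$ at $A$ gives a category $\C_A$, with $\C_A(Y,X)=\C(Y,T_AX)$. It depends functorially on $A$, and $\C_\N=\C$.

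Let $\D$ have as objects the pairs $(A,X)$. A map $(B,Y)\to(A,X)$ is a pair $(\phi,f)$ with $\phi\colon A\to B$ and $f\in\C_B(Y,X)$. Composition is given by
\[
(\phi,f)(\psi,g)=(\psi\phi,\ \psi_*(f)\circ g).
\]
A presheaf on $\D$ consists of functors $G(-,X)\colon\W\to\Set$, together with associative unital actions $\C_A(Y,X)\times G(A,X)\to G(A,Y)$ that are natural in $A$. Hence the $\V$-presheaves on $\C$ are exactly the presheaves $G$ on $\D$ such that
\begin{enumerate}
\item[(i)] each $G(-,X)$ preserves tangent limits.
\end{enumerate}

The presheaf represented by $(A,X)$ is $D_A\times\yon X$, where $\yon$ is the enriched Yoneda embedding and $D_A(B,Y)=\W(A,B)$. Since $D_A\times D_B=D_{A\otimes B}$, exponentials in $\PSh(\D)$ satisfy
\begin{equation}\label{exp}
G^{D_A}(B,X)=G(A\otimes B,X).
\end{equation}
So $G^{D_A}$ is also the enriched power of $G$ by $D_A$.

Each $m\colon U\to X$ in $\M$ induces a map $(A,m)\colon(A,U)\to(A,X)$. By \eqref{etale}, a map $(\phi,f)\colon(B,Y)\to(A,X)$ factors through $(A,m)$ exactly when $p_Bf$ factors through $m$, and the factorisation is then unique. The assignment $(\phi,f)\mapsto p_Bf$ is a functor $\D\to\C$. It follows that $(A,m)$ is monic, and that its pullback along $(\phi,f)$ is $(B,(p_Bf)^*m)$. These subobjects make $\D$ an $\M$-category with $\Sub_\M(A,X)=\Sub_\M(X)$.

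By (GL) and the Yoneda lemma, the $\M$-subobject classifier and the partial map classifiers of $\PSh(\D)$ are
\[
\Sigma(A,X)=\Sub_\M(X),\qquad \widetilde G(A,X)=\coprod_{U\in\Sub_\M(X)}G(A,U).
\]

\smallskip
\emph{Step 2: the tangent category $\hC$.} Let $\hC\subseteq\PSh(\D)$ consist of the $G$ that satisfy (i) and
\begin{enumerate}
\item[(ii)] each $G(A,-)$ is a sheaf on $\C$.
\end{enumerate}
These are limit conditions, so $\hC$ is locally presentable and has a reflector $r\colon\PSh(\D)\to\hC$. It contains each $\yon X$, because $(\yon X)(A,-)=\C(-,T_AX)$ is a sheaf by (L).

We claim that $\hC$ is an exponential ideal. Let $G\in\hC$, and let $H$ be any presheaf. Then
\[
G^H(A,X)=\Hom(\yon X\times H,\ G^{D_A}),
\]
which preserves tangent limits in $A$ by \eqref{exp}. So $G^H$ satisfies (i). Condition (ii) is the sheaf condition on $\D$ for the families $\{(A,m_i)\}$, where $\{m_i\}$ is a cover. These families are stable under pullback by Step 1. Their sheaves therefore form an exponential ideal, and $G^H$ satisfies (ii).

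Consequently $\hC$ is cartesian closed, $r$ preserves finite products, and $\hC$ is closed under powers by the $D_A$. By (G) it is a tangent category, with
\[
T_A=(-)^{rD_A},\qquad L_A=rD_A\times(-).
\]
The embedding $\yon$ is fully faithful and preserves powers, so it is a tangent functor.

\smallskip
\emph{Step 3: partial maps and joins.} We show that $G\in\hC$ implies $\widetilde G\in\hC$. Condition (i) holds because coproducts commute with connected limits in $\Set$. For (ii), let $(U_i,g_i)$ be a matching family for a cover of $X$. By (L), the $U_i$ glue to a unique $U\in\Sub_\M(X)$, and they cover $U$. The $g_i$ then glue uniquely to an element of $G(A,U)$.

In particular $\Sigma=\widetilde1$ lies in $\hC$. Since $\hC$ is closed under limits, it is closed under $\M$-subobjects, and so it inherits an $\M$-category structure. The functor $\hC\to\Par(\hC)$ has the right adjoint $G\mapsto\widetilde G$. Thus $\hC$ is a cocomplete $\M$-category.

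Order $\widetilde G(A,X)$ by restriction. A family $(U_i,g_i)$ whose members agree on intersections has the join $(\bigvee U_i,g)$, where $g$ is obtained by gluing. The maps of $\D$ preserve these joins, by stability of joins and uniqueness of gluing.

A partial map $k$ from $H$ to $G$ is a map $H\to\widetilde G$, and order and compatibility of partial maps are determined elementwise. So compatible families of partial maps have joins, computed elementwise. It remains to check the two axioms for a join restriction category.
\begin{itemize}
\item If $k(x)=(U,g)$, then $\bar k(x)=(U,x|_U)$. So restriction preserves joins.
\item If $h$ is a partial map into $H$ with $h(x')=(U,x)$, then $kh$ sends $x'$ to $k(x)\in\widetilde G(A,U)\subseteq\widetilde G(A,X)$. This inclusion preserves joins, so precomposition with $h$ preserves joins.
\end{itemize}
Hence $\hC$ is geometric.

By Step 1, $\yon$ is an $\M$-functor. It preserves the colimits of covers, because $\Hom(\yon-,G)=G(\N,-)$ is a sheaf for every $G\in\hC$. So $\yon$ is geometric.

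\smallskip
\emph{Step 4: compatibility with the tangent structure.} Since $\Sigma(A,X)$ does not depend on $A$, the map $p_A\colon T_A\Sigma\to\Sigma$ is invertible. Its inverse is the inclusion of constants. Let $m=\chi^*\top$ be an $\M$-map of $\hC$. As $T_A$ preserves limits,
\[
T_Am=(p_A\circ T_A\chi)^*\top=(\chi\circ p_A)^*\top=p_A^*m .
\]
So $\hC$ is a tangent $\M$-category.

Write $\mathrm{pr}\colon L_A\to1$ for the projection. Then $L_Am=\mathrm{pr}^*m$, so $L_A$ is an $\M$-functor. The unit $\eta$ satisfies $\mathrm{pr}\circ p_A\circ\eta=1$, which gives $\eta^*T_AL_Am=m$.

The counit is evaluation. At $\Sigma$ it equals $p_A\circ\mathrm{pr}$, because every element of $T_A\Sigma$ is constant. By naturality, $\chi\circ\mathrm{ev}=\chi\circ p_A\circ\mathrm{pr}$, which gives $\mathrm{ev}^*m=L_AT_Am$. So the unit and counit are $\M$-cartesian, and $\hC$ is tangent-cocomplete.

\smallskip
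\emph{Step 5: the universal property.} By (K), cocontinuous $\V$-functors $\Phi\colon\hC\to\E$ correspond to $\V$-functors $F=\Phi\yon$ that preserve the colimits of covers. If $\Phi$ is an $\M$-functor, then $F$ is a geometric $\M$-functor by (L).

Conversely, suppose that $F$ is an $\M$-functor. Let $K\colon\D\to\E$ be the restriction of the cocontinuous functor $\Phi r\colon\PSh(\D)\to\E$. Then
\[
K(A,X)\cong\Phi L_A\yon X\cong L_AFX,
\]
and $K(A,m)$ is the $\M$-map $L_AFm$.

A map $(B,Y)\to(\N,X)$ is given by some $f\colon Y\to T_BX$. Its image $h\colon L_BFY\to FX$ under $K$ is the transpose of $FY\to FT_BX\to T_BFX$. Hence $p_Bh^\flat=F(p_Bf)$, and \eqref{star} gives
\[
h^*Fm=L_B\bigl(F(p_Bf)^*Fm\bigr)=L_BF\bigl((p_Bf)^*m\bigr)=K\bigl(B,(p_Bf)^*m\bigr).
\]
Thus $K$ preserves all pullbacks of $(\N,m)$. Each $(A,m)$ is itself a pullback of $(\N,m)$, so by pasting, $K$ preserves all pullbacks of $(A,m)$. Therefore $K$ is an $\M$-functor. By (GL), so is $\Phi r$, and hence so is its restriction $\Phi$ to $\hC$.

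Finally, let $\theta\colon\Phi\to\Phi'$ be $\V$-natural. If $\theta$ is $\M$-cartesian, so is $\theta\yon$. Conversely, suppose that $\theta\yon$ is $\M$-cartesian. The restriction of $\theta r$ to $\D$ has components $L_A\theta_{\yon X}$, and it is $\M$-cartesian because the $L_A$ are $\M$-functors. By (GL), $\theta r$ is $\M$-cartesian, and hence so is $\theta$. So the equivalence of (K) restricts to the one claimed.
\end{proof}

Omitting condition (ii) and the discussion of joins proves the same theorem with the word ``geometric'' deleted throughout.

If $\C$ has a nontrivial line, then so does $\hC$. Indeed, every $T_A$ preserves the products $R^n$, so $\yon$ preserves them too. By Theorem~\ref{A}, the cartesian closed category $\hC$ is then neither regular nor locally cartesian closed, and no other construction that keeps the line can have either property.

\section{The linear case}

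Theorem~\ref{A} cannot be strengthened to say that every tangent structure on a topos is trivial. The Garner--Lin proposal does hold for additive categories, with the trivial restriction structure. The formula below is of the kind studied in \cite{ILV}.

\begin{ex}
Let $\C$ be a small additive category, with its tangent structure $TC=C\oplus C$. The additive presheaves form a full reflective subcategory of $\PSh(\C)$. They have the tangent structure $N\mapsto A\otimes N$, for $A\in\W$. Let $L$ be the reflector.

Every presheaf is a coproduct of connected ones, namely those with $X(0)=1$. If $X$ and $Y$ are connected, then $L(X\times Y)\cong LX\oplus LY$. To see this, write $X$ and $Y$ as connected colimits of representables and use $\yon C\times\yon C'=\yon C\oplus\yon C'$.

For connected $X$, put
\[
T_AX=X\times_{LX}(A\otimes LX).
\]
This is the product of $X$ with finitely many copies of $LX$. It is therefore connected, and $LT_AX\cong A\otimes LX$. Pasting pullbacks gives coherent isomorphisms $T_BT_A\cong T_{B\otimes A}$. Extend $T_A$ to all presheaves componentwise.

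Pullback functors and coproducts in $\PSh(\C)$ preserve connected limits, so $A\mapsto T_AX$ preserves tangent limits. By (G), we obtain a tangent structure on the topos $\PSh(\C)$ that extends the one on $\C$.
\end{ex}

So a topos can carry the tangent structure of linear algebra, while by Theorem~\ref{C} a cartesian tangent structure on a topos has no nonzero third derivatives. I do not know whether nonzero second derivatives can occur.

\end{document}
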